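# A short proof of the globalization theorem for twisted partial actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev, Exel and Simón proved that a twisted partial action of a group on a product of indecomposable unital rings is globalizable if and only if its domains are unital, and that unital globalizations are unique up to equivalence. We give a short, self-contained proof. The globalization is defined by two formulas, and each of its axioms is, coordinate by coordinate, one instance of the same axiom for the partial action. Uniqueness follows from a change of basis in a crossed product and needs no unitality assumption. As a complement, we show that the hypothesis that the ring is such a product can be dropped for countable groups, but not in general.

## 1. Introduction

### 1.1. The theorem

Rings are associative and need not be unital. The zero ring counts as unital. A nonzero unital ring is *indecomposable* if its only central idempotents are $0$ and $1$.

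A *multiplier* $m$ of a ring $R$ is a pair of additive maps $a\mapsto ma$, $a\mapsto am$ with $m(ab)=(ma)b$, $(ab)m=a(bm)$ and $(am)b=a(mb)$. The multipliers form a unital ring $M(R)$, to which the automorphisms of $R$ extend. If $R$ is unital, then $M(R)=R$.

A *twisted partial action* $(\alpha,w)$ of a group $G$ on a ring $A$ consists of ideals $D_g$ of $A$, isomorphisms $\alpha_g:D_{g^{-1}}\to D_g$ and invertible multipliers $w_{g,h}$ of $D_gD_{gh}$, such that $D_g^2=D_g$, $D_gD_h=D_hD_g$, and:

* **(P1)** $D_1=A$, $\alpha_1=\mathrm{id}$ and $w_{1,g}=w_{g,1}=1$;
* **(P2)** $\alpha_g(D_{g^{-1}}D_h)=D_gD_{gh}$;
* **(P3)** $\alpha_g\alpha_h(a)=w_{g,h}\,\alpha_{gh}(a)\,w_{g,h}^{-1}$ for $a\in D_{h^{-1}}D_{(gh)^{-1}}$;
* **(P4)** $\alpha_g(aw_{h,k})\,w_{g,hk}=\alpha_g(a)\,w_{g,h}\,w_{gh,k}$ for $a\in D_{g^{-1}}D_hD_{hk}$.

It is *global* if every $D_g$ equals $A$. A *globalization* of $(\alpha,w)$ is a twisted global action $(\beta,u)$ on a ring $B$ containing $A$ as an ideal, such that:

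* **(G1)** $B=\sum_g\beta_g(A)$;
* **(G2)** $D_g=A\cap\beta_g(A)$, and $\beta_g=\alpha_g$ on $D_{g^{-1}}$;
* **(G3)** $au_{g,h}=aw_{g,h}$ and $u_{g,h}a=w_{g,h}a$ for $a\in D_gD_{gh}$.

Two globalizations $(B,\beta,u)$ and $(B',\beta',u')$ are *equivalent* if $B'$ can be identified with $B$, by a ring isomorphism fixing $A$ pointwise, so that

$$
\beta_g(b)=\varepsilon_g\,\beta'_g(b)\,\varepsilon_g^{-1},\qquad
u_{g,h}=\varepsilon_g\,\beta'_g(\varepsilon_h)\,u'_{g,h}\,\varepsilon_{gh}^{-1}
\tag{1}
$$

for some invertible multipliers $\varepsilon_g$ of $B$. Multiplying and inverting the $\varepsilon_g$ shows that this is an equivalence relation. For unital $B$ it is the relation of [DES, Definition 8.6].

**Theorem 1.** *Let $A$ be a unital ring that is a finite or infinite product of indecomposable rings. Let $(\alpha,w)$ be a twisted partial action of an arbitrary group $G$ on $A$.*

*(a) A globalization exists if and only if every $D_g$ is unital.*

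*(b) Any two globalizations are equivalent. In particular, if one of them is unital, then all are.*

*(c) The crossed product of $(\alpha,w)$ is Morita equivalent to the crossed product of any globalization.*

### 1.2. Earlier work

Theorem 1 is the main result of Dokuchaev, Exel and Simón [DES]. Part (a) is their Theorem 7.2. Part (b) is their Theorem 8.7, where it is assumed that a unital globalization exists. Part (c) is a case of their Theorem 3.1.

Their proof of (a) has four stages.

1. They reduce the problem to extending the $w_{g,h}$ to units of $A$ that satisfy a modified cocycle identity (§4).
2. They develop a calculus of stabilizers and coset representatives for transitive actions (§5).
3. They build a second twisting $w'$ by a noncommutative partial corestriction, and prove it equivalent to $w$ (§6).
4. They extend $w'$ and transport the extension back to $w$ (§7).

Their proof of (b) uses the corestriction again, together with three further auxiliary results (§8).

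Dokuchaev, Khrypchenko and Simón [DKS] streamlined this scheme for commutative $A$ and extended it to cocycles of every degree. In the commutative case they also removed the unitality assumption from (b). The first stage has been generalized to Hopf algebras [ABDP] and to groupoids [BLT]. See [D] for a survey. I know of no earlier proof of (a) that avoids this scheme.

### 1.3. What is new

The proof below uses none of the four stages. The group acts partially on the set $X$ of factors of $A$, and $X$ lies in a $G$-set $Y$. We choose a retraction of $Y$ onto $X$ and pull back $(\alpha,w)$ along it.

The corestriction of [DES] can be viewed as retracting each orbit onto a single factor. That changes the twisting on $A$ itself, and the change has to be computed and undone. Our retraction fixes all of $X$, so there is nothing to undo.

The new contributions are:

* the proofs of (a) and (b), in Sections 2 and 3;
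* statement (b) for noncommutative $A$ without the unitality assumption;
* Theorem 2 in Section 5, on rings that are not products of indecomposable rings. It is not used in the proof of Theorem 1.

The ingredients are classical. The set $Y$ is the enveloping $G$-set of Abadie [A] and Kellendonk and Lawson [KL]. The function $c$ below is a Schreier-type cocycle, familiar from induced representations. It expresses the fact that a groupoid retracts onto any full subgroupoid that meets every component. Diagonal changes of basis in crossed products are standard [Pa]. Part (c) is the usual full-idempotent argument, included for completeness.

### 1.4. Two elementary facts

**(F1)** If an ideal $I$ of $R$ has an identity $e$, then $er=ere=re$ for all $r\in R$. So $I=Re$, and the central idempotents of $I$ are central in $R$. For two unital ideals $Re$ and $Rf$, the intersection equals the product and has identity $ef$, and the sum has identity $e+f-ef$.

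**(F2)** If $e$ is a central idempotent of $R$ and $m\in M(R)$, then $me=e(me)=(em)e=em$. So $m$ acts on $Re$ as multiplication by the element $me$, and conjugation by an invertible multiplier fixes $e$.

## 2. Existence

If a globalization exists, then $D_g=A\cap\beta_g(A)$ is unital by (F1). Conversely, assume that every $D_g$ is unital. Then $w_{g,h}$ is a unit of the ring $D_gD_{gh}=D_g\cap D_{gh}$.

Write $A=\prod_{x\in X}A_x$, where $A_x$ is indecomposable with identity $e_x$. Write $a(x)=ae_x$ for the coordinates of $a\in A$. Every coordinate of a central idempotent is $0$ or $1$, so the $e_x$ are exactly the minimal nonzero central idempotents of $A$. Hence:

> **(∗)** Each $D_g$ is a subproduct $\prod_{x\in X_g}A_x$, and $\alpha_g$ maps $\{e_x:x\in X_{g^{-1}}\}$ onto $\{e_x:x\in X_g\}$.

This is the only use of indecomposability in this section.

Write $x\xrightarrow{g}x'$ if $x\in X_{g^{-1}}$ and $\alpha_g(e_x)=e_{x'}$. In that case $\alpha_g$ maps $A_x$ isomorphically onto $A_{x'}$, and $\alpha_g(a)(x')=\alpha_g(a(x))$ for all $a\in D_{g^{-1}}$.

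**Lemma** ([A], [KL]). *There is a $G$-set $Y\supseteq X$ with $Y=GX$ such that, for $x,x'\in X$, we have $gx=x'$ if and only if $x\xrightarrow{g}x'$. In particular, $X\cap gX=X_g$.*

*Proof.* Suppose $x\xrightarrow{h}x'\xrightarrow{g}x''$. By (P2),

$$e_{x'}\in D_hD_{g^{-1}}=\alpha_h(D_{h^{-1}}D_{(gh)^{-1}}),$$

so $e_x\in D_{h^{-1}}D_{(gh)^{-1}}$. Conjugation fixes central idempotents, so (P3) gives $x\xrightarrow{gh}x''$.

Also, $x\xrightarrow{1}x''$ holds exactly when $x=x''$. Taking $g=h^{-1}$ above therefore shows that $x\xrightarrow{h}x'$ implies $x'\xrightarrow{h^{-1}}x$. Thus

$$(g,x)\sim(h,x')\iff x\xrightarrow{h^{-1}g}x'$$

is an equivalence relation on $G\times X$. Let $Y$ be the quotient, with $G$ acting by left multiplication on the first coordinate, and identify $x$ with the class of $(1,x)$. ∎

### The construction

For each $y\in Y$ choose $t_y\in G$ with $t_yy\in X$, **taking $t_y=1$ when $y\in X$**. Put

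$$\pi(y)=t_yy,\qquad c(g,y)=t_{gy}\,g\,t_y^{-1}.$$

Directly from these definitions,

$$
\pi(y)\xrightarrow{c(g,y)}\pi(gy),\qquad c(gh,y)=c(g,hy)\,c(h,y),\qquad c(1,y)=1,
\tag{2}
$$

and

$$c(g,y)=g\quad\text{whenever } y,\,gy\in X.\tag{3}$$

On the unital ring $C=\prod_{y\in Y}A_{\pi(y)}$ define

$$
\boxed{\;\beta_g(b)(gy)=\alpha_{c(g,y)}\big(b(y)\big),\qquad
u_{g,h}(ghy)=w_{c(g,hy),\,c(h,y)}\big(\pi(ghy)\big).\;}
\tag{4}
$$

### This is a twisted global action

By (2), $\beta_g$ is a product of isomorphisms $A_{\pi(y)}\to A_{\pi(gy)}$, so it is an automorphism of $C$.

Fix $g,h,k\in G$ and $y\in Y$, and put $p=c(g,hy)$, $q=c(h,y)$ and $r=c(k,k^{-1}y)$. By (2), we have $pq=c(gh,y)$, $qr=c(hk,k^{-1}y)$, and

$$\pi(k^{-1}y)\xrightarrow{\ r\ }\pi(y)\xrightarrow{\ q\ }\pi(hy)\xrightarrow{\ p\ }\pi(ghy).$$

All the domain conditions we need can be read from this chain.

First, $\pi(ghy)\in X_p\cap X_{pq}$. So $u_{g,h}(ghy)=w_{p,q}(\pi(ghy))$ is a unit of $A_{\pi(ghy)}$, and $u_{g,h}$ is a unit of $C$.

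Second, $b(y)\in D_{q^{-1}}D_{(pq)^{-1}}$ for every $b\in C$. So (P3) gives

$$
\beta_g\beta_h(b)(ghy)=\alpha_p\alpha_q(b(y))
=w_{p,q}\,\alpha_{pq}(b(y))\,w_{p,q}^{-1}
=\big(u_{g,h}\,\beta_{gh}(b)\,u_{g,h}^{-1}\big)(ghy).
$$

Third, $e=e_{\pi(hy)}$ lies in $D_{p^{-1}}D_qD_{qr}$, and $\alpha_p(e)=e_{\pi(ghy)}$. So (P4) gives

$$
\big(\beta_g(u_{h,k})\,u_{g,hk}\big)(ghy)=\alpha_p(e\,w_{q,r})\,w_{p,qr}
=\alpha_p(e)\,w_{p,q}\,w_{pq,r}
=\big(u_{g,h}\,u_{gh,k}\big)(ghy).
$$

Thus $(\beta,u)$ satisfies (P3) and (P4). It satisfies (P1) because $c(1,y)=1$, and (P2) is trivial.

### It restricts to a globalization

For $Z\subseteq Y$, let $C_Z$ be the ideal of elements of $C$ that vanish outside $Z$. Then $\beta_g(C_Z)=C_{gZ}$. Since $\pi$ fixes $X$ pointwise, we may identify $A$ with $C_X$. Put

$$B=\sum_g\beta_g(A)=\sum_gC_{gX}.$$

This is an idempotent ideal of $C$, and each $\beta_g$ maps it onto itself. So $(\beta,u)$ restricts to a twisted global action on $B$, and (G1) holds.

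We have $A\cap\beta_g(A)=C_{X\cap gX}=D_g$. By (3) and (4), $\beta_g=\alpha_g$ on $D_{g^{-1}}$. This is (G2).

If $ghy\in X_g\cap X_{gh}$, then $y$, $hy$ and $ghy$ all lie in $X$. So $u_{g,h}(ghy)=w_{g,h}(ghy)$ by (3) and (4). This is (G3), and Theorem 1(a) is proved. ∎

## 3. Uniqueness

Let $(B',\beta',u')$ be any globalization. We show that it is equivalent to the globalization $(B,\beta,u)$ just constructed.

### Identifying the rings

By (P3) and (F2), the maps $\beta'_g$ define an action of $G$ on the central idempotents of $B'$. For $x,x'\in X$ we have

$$\beta'_g(e_x)=e_{x'}\iff gx=x'.$$

Indeed, by (G2) the left side forces $e_{x'}\in D_g=\beta'_g(D_{g^{-1}})$, so both sides say that $x\xrightarrow{g}x'$.

Hence $f_{gx}=\beta'_g(e_x)$ is well defined, and $y\mapsto f_y$ is injective and $G$-equivariant on $Y$. The $f_y$ are distinct minimal nonzero central idempotents of $B'$, so they are orthogonal. Define a ring homomorphism

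$$\phi:B'\to C,\qquad \phi(b)(y)=\beta'_{t_y}(bf_y)\in A_{\pi(y)}.$$

Applying $\beta'_g$ to $A=\prod_xA_x$ gives $\beta'_g(A)=\prod_{y\in gX}B'f_y$, with coordinates $b\mapsto bf_y$. If $b\in\beta'_g(A)$ and $z\notin gX$, then $bf_z$ lies in this product and has all coordinates zero, so $bf_z=0$. Therefore $\phi$ maps $\beta'_g(A)$ isomorphically onto $C_{gX}$. In particular $\phi(B')=B$, and $\phi$ is the identity on $A$ because $t_x=1$ for $x\in X$.

Suppose $\phi(b)=0$. Then $b\,\beta'_g(A)\subseteq\beta'_g(A)\cap\ker\phi=0$ for all $g$, so $bB'=0$. By (G1) and (F1), $b$ lies in a unital ideal of $B'$. Hence $b=0$.

We may thus identify $B'$ with $B$ through $\phi$. Then $f_y$ is the identity of the $y$-th factor of $C$. By (F2), a multiplier $m$ of $B$ is multiplication by the element $(mf_y)_y$ of $C$, so $M(B)=C$. Hence $(\beta',u')$ extends to a twisted global action on $C$; its axioms persist because $B$ has zero annihilator in $C$. By the definition of $\phi$,

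$$\beta'_{t_y}(bf_y)=b(y)\qquad(b\in C).\tag{5}$$

Here and below, $b(y)\in A_{\pi(y)}$ is regarded as an element of $A\subseteq C$.

### Changing the basis

Form the ordinary crossed product $T=\bigoplus_gC\delta_g$ of $(\beta',u')$. This is the associative unital ring in which

$$\delta_gb=\beta'_g(b)\delta_g,\qquad \delta_g\delta_h=u'_{g,h}\delta_{gh}.$$

Each $\delta_g$ is invertible. If we write $d_g=\varepsilon_g\delta_g$, the required identities (1) become

$$d_gb=\beta_g(b)\,d_g,\qquad d_gd_h=u_{g,h}\,d_{gh}.\tag{6}$$

Since $t_{gy}^{-1}c(g,y)t_y=g$, there is a unit $v_{g,y}$ of $C$ with

$$\delta_{t_{gy}}^{-1}\,\delta_{c(g,y)}\,\delta_{t_y}=v_{g,y}\,\delta_g.$$

Define the unit $\varepsilon_g\in C$ by $\varepsilon_g(gy)=v_{g,y}(gy)$, and put $\tau_y=\delta_{t_y}f_y=e_{\pi(y)}\delta_{t_y}$. Then

$$\tau_y\,b=b(y)\,\tau_y,\qquad \tau_{gy}\,d_g=\delta_{c(g,y)}\,\tau_y.\tag{7}$$

The first identity follows from (5). The second follows from $f_{gy}d_g=v_{g,y}\delta_gf_y$.

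Put $s=c(g,y)$, $p=c(g,hy)$ and $q=c(h,y)$. Using (7), (4), and conditions (G2) and (G3) for $(\beta',u')$, we get

$$
\tau_{gy}\,d_gb=\delta_s\,b(y)\,\tau_y=\alpha_s(b(y))\,\tau_{gy}\,d_g=\tau_{gy}\,\beta_g(b)\,d_g
$$

and

$$
\tau_{ghy}\,d_gd_h=\delta_p\delta_q\,\tau_y=u'_{p,q}\,\tau_{ghy}\,d_{gh}
=w_{p,q}\big(\pi(ghy)\big)\,\tau_{ghy}\,d_{gh}=\tau_{ghy}\,u_{g,h}\,d_{gh}.
$$

An element of $T$ that is annihilated on the left by every $\tau_y$ is annihilated by every $f_y$, and so is zero. This proves (6), and with it Theorem 1(b). ∎

## 4. Morita equivalence

The crossed product of $(\alpha,w)$ is $A*G=\bigoplus_gD_g\delta_g$, with multiplication

$$(a\delta_g)(b\delta_h)=\alpha_g\big(\alpha_g^{-1}(a)b\big)\,w_{g,h}\,\delta_{gh}.$$

Let $S=B*G$ be the crossed product of any globalization, and let $e=1_A\delta_1$. Then

$$e(B\delta_g)e=B\,1_A\beta_g(1_A)\,\delta_g=D_g\delta_g.$$

By (G2) and (G3) the two multiplications agree on these elements, so $eSe=A*G$. Also $(B\delta_g)\,e\,(B\delta_{g^{-1}h})=\beta_g(A)\delta_h$, so $SeS=S$ by (G1).

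Thus $eS$ and $Se$ form a Morita context with surjective pairings between the idempotent rings $A*G$ and $S$. Idempotent rings joined by such a context are Morita equivalent [GS]; for unital $B$ this is the classical Morita theorem. The proof of Theorem 1 is complete. ∎

## 5. Complement: arbitrary unital rings

For a general unital ring, [DES] reduces globalizability to an extension problem but does not decide it. The freedom in the choice of $t_y$ lets us solve it for countable groups. Countability plays a similar role in Jerez's comparison of partial and ordinary group cohomology [J].

**Theorem 2.** *Consider twisted partial actions of $G$ on a unital ring $A$ in which every $D_g$ is unital.*

*(a) If $G$ is countable, every such action is globalizable.*

*(b) There is such an action, with $A$ commutative and $G$ abelian of cardinality $\aleph_1$, that is not globalizable.*

*Proof of (a).* Let $X$ be the Stone space of ultrafilters in the Boolean algebra of central idempotents of $A$. For $x\in X$ put

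$$A_x=A/\{a: ae=0\text{ for some }e\in x\}.$$

By Pierce's representation theorem [Pi], $A$ embeds in $\hat A=\prod_xA_x$ as the set of functions that agree near each point with some element of $A$. The identity $1_g$ of $D_g$ becomes the characteristic function of a clopen set $X_g$.

Each $\alpha_g$ induces a homeomorphism $X_{g^{-1}}\to X_g$ and isomorphisms between the corresponding rings $A_x$. The products of these isomorphisms, with the same $w_{g,h}$, form a twisted partial action on $\hat A$, since the axioms can be checked in each $A_x$. This action satisfies (∗).

Enumerate $G$ as $s_0=1,s_1,s_2,\dots$ and apply Section 2 to $\hat A$, taking $t_y$ to be the first $s_n$ with $s_ny\in X$. We obtain a twisted global action $(\beta,u)$ on a ring $C\supseteq\hat A\supseteq A$.

For fixed $g$, the function $x\mapsto t_{gx}$ is locally constant on $X$, because each condition $s_ngx\in X$ defines the clopen set $X_{(s_ng)^{-1}}$. So by (4), for $x\in X$ we have $u_{g,h}(x)=w_{p,q}(x)$ with $p$ and $q$ locally constant in $x$. Hence $1_Au_{g,h}^{\pm1}\in A$.

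Now consider the subring

$$C_0=\{b\in C:\ 1_A\beta_g(b)\in A\text{ for all }g\in G\}.$$

It contains every $u_{g,h}^{\pm1}$ by (P4). By (P3), $\beta_g(C_0)\subseteq C_0$, and equality holds because $\beta_g\beta_{g^{-1}}$ is conjugation by a unit of $C_0$. For $a\in A$ we have $1_A\beta_g(a)=\alpha_g(1_{g^{-1}}a)\in A$. So $A\subseteq C_0$, and $A=1_AC_0$ is an ideal of $C_0$.

Therefore $B=\sum_g\beta_g(A)=\sum_g\beta_g(1_A)C_0$ is an invariant idempotent ideal of $C_0$, and $A\cap\beta_g(A)=1_gC_0=D_g$. The remaining conditions in (G2) and (G3) are inherited from $\hat A$. ∎

*Proof of (b).* Let $I$ be a set of cardinality $\aleph_1$, and let $G$ be the elementary abelian $2$-group with basis $I\sqcup\{z\}$. Let $X$ be the set of two-element subsets of $I$. Let $A$ be the ring of functions $X\to\mathbb Q$ that are constant outside a finite set.

For $x=\{i,j\}$ put $H_x=\langle ij,z\rangle$, and define a bicharacter of $H_x$ by

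$$\omega_x\big((ij)^kz^l,\ (ij)^mz^n\big)=(-1)^{lm}.$$

Let $D_g$ consist of the functions in $A$ supported on $\{x:g\in H_x\}$, and let $\alpha_g=\mathrm{id}$. Let $w_{g,h}(x)$ be $\omega_x(g,h)$ if $g,h\in H_x$, and $0$ otherwise.

The elements $1$ and $z$ lie in every $H_x$, and any other element lies in at most one. So each $D_g$ is unital and each $w_{g,h}$ lies in $A$. The axioms hold because each $H_x$ is a subgroup and each $\omega_x$ is a normalized $2$-cocycle.

Suppose $(B,\beta,u)$ is a globalization. Each $1_Au_{g,h}$ is a unit of $A$. Fix $x=\{i,j\}$, put $s=ij$, and let $v(g,h)\in\mathbb Q^\times$ be the value of $1_Au_{g,h}$ at $x$. By (G3), $v(s,z)=1$ and $v(z,s)=-1$. Applying (P4) for $(\beta,u)$ to the characteristic function of $\{x\}$ gives

$$v(h,k)\,v(g,hk)=v(g,h)\,v(gh,k)\qquad(g\in H_x,\ h,k\in G).$$

For the triples $(s,i,z)$, $(s,z,i)$ and $(z,s,i)$ this reads

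$$
v(i,z)v(s,iz)=v(s,i)v(j,z),\qquad v(z,i)v(s,iz)=v(sz,i),\qquad v(s,i)v(z,j)=-v(sz,i).
$$

Hence $v(i,z)/v(z,i)=-v(j,z)/v(z,j)$. In other words, the units $N_i=1_Au_{i,z}u_{z,i}^{-1}$ of $A$ satisfy

$$N_i(\{i,j\})=-N_j(\{i,j\})\qquad(i\ne j).$$

Each $N_i$ equals a nonzero rational constant outside a finite set $F_i\subseteq X$. This constant has the same value $\lambda$ for all $i$ in some uncountable set $I_0$. Take a countably infinite $J\subseteq I_0$. Choose $j\in I_0\setminus J$ belonging to no member of $\bigcup_{i\in J}F_i$, and then choose $i\in J$ with $\{i,j\}\notin F_j$. Then $\{i,j\}\notin F_i\cup F_j$, so $\lambda=-\lambda$, a contradiction. ∎
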